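# A Short Proof of the Hybrid Digital-Analog Trade-off for Broadcasting Gaussian Sources over Gaussian Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prabhakaran, Puri and Ramchandran gave an achievable distortion trade-off for sending a parallel Gaussian source to two users over a white Gaussian broadcast channel. Their proof combines successive refinement, Wyner-Ziv, superposition and dirty-paper codes. A complete proof is given here that uses none of these. The encoder quantizes the source twice and transmits a linear combination of the source and its two quantizations. All components are treated alike, and the proof consists of one quadratic equation and one short lemma on Poisson codebooks.

## I. Introduction

A transmitter wishes to convey one Gaussian source to two receivers whose channels have different noise levels. Which pairs of mean-squared errors can it deliver with a given power?

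For a white source with the same bandwidth as the channel, uncoded transmission is optimal for both receivers at once [1]. For mismatched bandwidths, hybrid digital-analog schemes were developed in [2]–[4]. Prabhakaran, Puri and Ramchandran [5, Theorem 4] then gave a trade-off for any number of source components and sub-channels. That theorem is the subject of this paper.

The proof in [5] sorts the source components into three classes and the sub-channels into three classes, and routes two bit streams between them. It invokes four coding theorems. One of these, the Wyner-Ziv theorem, is needed in an extended form, because the side information contains a quantization error. The proof is presented as a sketch, with decoding errors and other small losses suppressed.

A second route is the general hybrid coding of Minero, Lim and Kim [6]. Yu, Li and Li [7] developed it for broadcast channels and recovered the bound of [5] for bandwidth mismatch. That route passes through multivariate covering and packing lemmas on finite alphabets, and reaches the Gaussian case by discretization.

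Our proof rests on two points.

1. The three classes are instances of a single Gaussian construction with one free parameter. The weak user's distortion does not depend on this parameter, and solving a quadratic sets the strong user's distortion to the required value. The two rate conditions of [5] then say that a receiver is no more uncertain about a codeword than the encoder was before choosing it.
2. With Poisson codebooks, all signals are exactly i.i.d. Gaussian at every block length. The second layer is therefore just part of the channel seen by the first, and one lemma covers every encoding and decoding step.

No binning, rate allocation, typicality or discretization is needed. Apart from elementary probability, the only outside fact we use is the Mecke equation for Poisson processes.

The tools come from earlier work. Sending a linear combination of a source and its quantization is due to Bross, Lapidoth and Tinguely [8]. Our second auxiliary variable has the form introduced by Costa [9]. Wilson, Narayanan and Caire [10] used this form to remove binning from Gaussian dirty-paper and Wyner-Ziv schemes, and applied it to broadcasting with bandwidth compression. Kochman and Zamir [11] gave a lattice counterpart, and related schemes for broadcasting correlated Gaussians appear in [12], [13]. The decodability criterion is that of [6]. The Poisson codebook is due to Li and El Gamal [14], and our Proposition 2 is a case of the Poisson matching lemma of Li and Anantharam [15], which we prove in full. What this paper adds is the reduction of the whole trade-off to one scalar construction, and the short proof that results.

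Section II states the problem. Section III presents the construction for one component, together with the quantizer. Section IV gives the general trade-off, and Section V specializes it to white sources. The remaining proofs are in the appendices.

## II. Problem setup

The source has $K$ independent components $S_k\sim\mathcal N(0,\sigma_k^2)$, with $\sigma_k^2>0$, each i.i.d. over time. There are $M$ sub-channels. On sub-channel $m$, user $j\in\{s,w\}$ receives
$$Y_{j,m}=X_m+Z_{j,m}.$$
The noise is $\mathcal N(0,N_j)$, i.i.d. over time and sub-channels, and independent of the source. We assume $0<N_s<N_w$, and call $s$ the *strong* user and $w$ the *weak* user.

A letter without a component index denotes the vector of components, except in Section III-A. A superscript $n$ denotes a block of $n$ samples.

A code consists of a deterministic encoder $S^n\mapsto X^n$ and deterministic decoders $Y_j^n\mapsto\widehat S_j^n$. The encoder must satisfy $\|X^n\|^2\le nMP$ for every source block. The pair $(D_s,D_w)$ is *achievable* if, for every $\epsilon>0$ and all large $n$, some code satisfies
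$$\frac1{nK}\,\mathbb E\|S^n-\widehat S_j^n\|^2\le D_j+\epsilon,\qquad j\in\{s,w\}.$$

## III. An achievable solution: the two ingredients

### A. One component and one sub-channel

Consider a scalar source of variance $\sigma^2$ and a sub-channel of power $P$. Choose parameters with
$$0\le P''\le P'\le P,\qquad 0<D'\le\sigma^2,\qquad 0<D\le D'':=D'\,\frac{P''+N_s}{P'+N_s}.\tag{1}$$
Let $A,V,W$ be independent standard normal variables, independent of the noise. For a real number $t$, put
$$
\begin{aligned}
S&=\sqrt{\sigma^2-D'}\,A+\sqrt{D'}\,V,\\
X&=\sqrt{P-P'}\,A+\sqrt{P'-P''}\,V+\sqrt{P''}\,W,\\
B&=W+tV,
\end{aligned}\tag{2}
$$
and $Y_j=X+Z_j$. Both users will decode $A$, and the strong user will also decode $B$. Since $D'>0$, we can solve for $V$ and then $W$, so $X$ is a linear function of $(S,A,B)$.

To choose $t$, put $r=\sqrt{P'-P''}-t\sqrt{P''}$. A user who knows $A$, $B$ and $Y_s$ has two observations of $V$ in independent noises:
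$$B=tV+W,\qquad Y_s-\sqrt{P-P'}\,A-\sqrt{P''}\,B=rV+Z_s.$$
Hence
$$\frac{D'}{\operatorname{Var}(S\mid A,B,Y_s)}=1+t^2+\frac{r^2}{N_s}=\frac{D'}{D''}+\Bigl(1+\frac{P''}{N_s}\Bigr)(t-t_0)^2,\tag{3}$$
where $t_0=\sqrt{P''(P'-P'')}/(P''+N_s)$. Since $D\le D''$, we can choose $t$ so that (3) equals $D'/D$.

For this $t$, the identity $(t\sqrt{P'-P''}+\sqrt{P''})^2+r^2=(1+t^2)P'$ gives
$$\operatorname{Var}(B\mid A,Y_s)=1+t^2-\frac{(t\sqrt{P'-P''}+\sqrt{P''})^2}{P'+N_s}=\frac{(1+t^2)N_s+r^2}{P'+N_s}=\frac{D'}{D}\,\frac{N_s}{P'+N_s}.$$
The other four variances below are read directly from (2). We have proved the following.

**Proposition 1.** *Under (1), there is a $t$ for which the variables (2) satisfy*
$$\operatorname{Var}(A\mid S)=\frac{D'}{\sigma^2},\qquad \operatorname{Var}(A\mid Y_j)=\frac{P'+N_j}{P+N_j},\tag{4}$$
$$\operatorname{Var}(B\mid A,S)=1,\qquad \operatorname{Var}(B\mid A,Y_s)=\frac{D''}{D}\,\frac{N_s}{P''+N_s},\tag{5}$$
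$$\operatorname{Var}(S\mid A,B,Y_s)=D,\qquad \operatorname{Var}(S\mid A,Y_w)=D'\,\frac{P''+N_w}{P'+N_w}.\tag{6}$$

For $t=t_0$, the variable $\sqrt{P''}\,B$ is Costa's auxiliary variable. For $P''=0$, the variable $B$ is the output of a Wyner-Ziv test channel. This is why one variable can replace both codes.

### B. The quantizer

Let $U\in\mathbb R^d$ and $F$ be jointly Gaussian vectors with $\operatorname{Cov}(U\mid F)$ nonsingular. A *codebook* is a unit-intensity Poisson process $\Pi$ on $\mathbb R^{nd}\times(0,\infty)$. Each point $(u,\tau)$ of $\Pi$ is a codeword $u$ with a penalty $\tau$.

Given an observed block $F^n$, form the posterior density
$$p(u)=\prod_{i=1}^n p_{U|F}\bigl(u(i)\mid F(i)\bigr).$$
Let $\Pi[U\mid F^n]$ be the codeword of the point that minimizes $\tau/p(u)$, or $0$ if there is no unique minimizer. The encoder and the decoders all use this rule, each with its own observation.

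**Proposition 2** ([14], [15]). *Let $(U,F,H)$ be jointly Gaussian, with $\operatorname{Cov}(U\mid F)$ and $\operatorname{Cov}(U\mid H)$ nonsingular. Let $F^n$ be i.i.d. with the law of $F$ and independent of $\Pi$, and put $U^n=\Pi[U\mid F^n]$.*

*(a) The block $(U^n,F^n)$ is i.i.d. with the law of $(U,F)$.*

*(b) Let $H^n$ be a function of $(U^n,F^n,\zeta)$, where $\zeta$ is independent of $(F^n,\Pi)$. Suppose that $(U^n,H^n)$ is i.i.d. with the law of $(U,H)$, and that*
$$\det\operatorname{Cov}(U\mid H)<\det\operatorname{Cov}(U\mid F).$$
*Then $\Pi[U\mid H^n]=U^n$ with probability tending to $1$ as $n\to\infty$.*

Appendix A gives the proof.

## IV. The achievable trade-off

Let $d=\max(K,M)$. Set $\sigma_k^2=1$ for $K<k\le d$, and $P_k=0$ for $M<k\le d$. Using the construction of Section III at every index gives the following.

**Theorem 3.** *For each $k=1,\dots,d$, let $P_k,P_k',P_k'',D_k,D_k',D_k''$ satisfy (1) with variance $\sigma_k^2$. Suppose that*
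$$\sum_{k=1}^d P_k\le MP,\tag{7}$$
$$\prod_{k=1}^d\frac{\sigma_k^2}{D_k'}\le\prod_{k=1}^d\frac{P_k+N_w}{P_k'+N_w},\tag{8}$$
$$\prod_{k=1}^d\frac{D_k''}{D_k}\le\prod_{k=1}^d\frac{P_k''+N_s}{N_s}.\tag{9}$$
*Then the following pair is achievable:*
$$D_s=\frac1K\sum_{k=1}^K D_k,\qquad D_w=\frac1K\sum_{k=1}^K D_k'\,\frac{P_k''+N_w}{P_k'+N_w}.\tag{10}$$

Appendix B gives the proof. The main theorem of [5] follows by substitution. We state it in its original parameters.

**Theorem 4** ([5, Theorem 4]). *Let $0\le L\le K'\le\min(K,M)$. Take nonnegative powers with $\sum_{m=1}^MP_m\le MP$, with $P_m'\le P_m$ for $L<m\le M$, and with $P_m''\le P_m'$ for $L<m\le K'$. Take positive distortions with*
$$
\begin{aligned}
&D_k\le D_k''\le D_k'\le\sigma_k^2,\quad \frac{D_k'}{D_k''}=1+\frac{P_k}{N_s}, && k\le L,\\
&\frac{\sigma_k^2}{D_k}=1+\frac{P_k'-P_k''}{P_k''+N_s}, && L<k\le K',\\
&D_k\le D_k'\le\sigma_k^2, && K'<k\le K.
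\end{aligned}
$$
*Suppose that*
$$\sum_{k=1}^L\log\frac{\sigma_k^2}{D_k'}+\sum_{k=K'+1}^K\log\frac{\sigma_k^2}{D_k'}\le\sum_{m=L+1}^M\log\Bigl(1+\frac{P_m-P_m'}{P_m'+N_w}\Bigr),\tag{11}$$
$$\sum_{k=1}^L\log\frac{D_k''}{D_k}+\sum_{k=K'+1}^K\log\frac{D_k'}{D_k}\le\sum_{m=L+1}^{K'}\log\Bigl(1+\frac{P_m''}{N_s}\Bigr)+\sum_{m=K'+1}^M\log\Bigl(1+\frac{P_m'}{N_s}\Bigr).\tag{12}$$
*Then $(D_s,D_w)$ is achievable, where $D_s=\frac1K\sum_{k=1}^KD_k$ and*
$$D_w=\frac1K\left(\sum_{k=1}^L\frac{D_k'}{1+\frac{P_k}{N_w}}+\sum_{k=L+1}^{K'}\frac{\sigma_k^2}{1+\frac{P_k'-P_k''}{P_k''+N_w}}+\sum_{k=K'+1}^KD_k'\right).$$

*Proof.* Take all powers to be $0$ for $k>M$, and $D_k=D_k'=1$ for $k>K$. Supply the remaining parameters of Theorem 3 as follows.

| Indices | Choice | Resulting $D_k''$ in (1) |
|---|---|---|
| $k\le L$ | $P_k'=P_k,\ P_k''=0$ | the given $D_k''$ |
| $L<k\le K'$ | $D_k'=\sigma_k^2$ | $D_k$ |
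| $k>K'$ | $P_k''=P_k'$ | $D_k'$ |

Then (1) and (7) hold. The logarithms of (8) and (9) are (11) and (12), and (10) is the stated pair. ∎

## V. Specialization to white sources with bandwidth mismatch

Let all $K$ components have variance $\sigma^2$. Put $\alpha=M/K$, and let $\lambda,\gamma\in[0,1]$. Two choices in Theorem 3 give the two regions of [5, Theorem 5]. In both, (7)–(9) are met with equality.

**Bandwidth contraction ($\alpha<1$).** For $k\le M$, take $(P_k,P_k',P_k'')=(P,\lambda P,\lambda\gamma P)$, $D_k'=\sigma^2$ and $D_k=D_k''$. Treat the other $K-M$ components identically. They then have
$$D_k'=\Delta:=\sigma^2\Bigl(\frac{\lambda P+N_w}{P+N_w}\Bigr)^{\alpha/(1-\alpha)},$$
and
$$
\begin{aligned}
D_w&=\alpha\sigma^2\,\frac{\lambda\gamma P+N_w}{\lambda P+N_w}+(1-\alpha)\Delta,\\
D_s&=\alpha\sigma^2\,\frac{\lambda\gamma P+N_s}{\lambda P+N_s}+(1-\alpha)\Delta\Bigl(\frac{N_s}{\lambda\gamma P+N_s}\Bigr)^{\alpha/(1-\alpha)}.
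\end{aligned}
$$

**Bandwidth expansion ($\alpha>1$).** Put $Q=\alpha(1-\gamma)P/(\alpha-1)$. For $k>K$, take powers $(Q,\lambda Q,\lambda Q)$ and $D_k=D_k'=1$. Treat the first $K$ components identically, with powers $(\alpha\gamma P,\alpha\gamma P,0)$. They then have
$$D_k'=\Delta:=\sigma^2\Bigl(\frac{\lambda Q+N_w}{Q+N_w}\Bigr)^{\alpha-1},$$
and
$$D_w=\frac{\Delta N_w}{\alpha\gamma P+N_w},\qquad D_s=\frac{\Delta N_s}{\alpha\gamma P+N_s}\Bigl(\frac{N_s}{\lambda Q+N_s}\Bigr)^{\alpha-1}.$$

## VI. Conclusion

Two vector quantizers and linear maps achieve the whole trade-off of [5]. Its three classes of components are boundary cases of the parameter range (1), and its two rate conditions are comparisons of conditional variances. We do not claim that the extra freedom in Theorem 3 enlarges the region, and the argument does not address whether the region is optimal.

## Appendix A. Proof of Proposition 2

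We use two standard facts about a unit-intensity Poisson process. A set of volume $v$ contains no point with probability $e^{-v}$. Also, for every measurable $f\ge0$, the Mecke equation [16, Theorem 4.1] states that
$$\mathbb E\sum_{x\in\Pi}f(x,\Pi)=\int\mathbb E f\bigl(x,\Pi\cup\{x\}\bigr)\,dx.$$

Let $q$ be a positive probability density. Say that a point $(u,\tau)$ *wins for $q$* if it is the unique minimizer of $\tau/q(u)$. A point $(u,\tau)$ added to $\Pi$ wins exactly when $\Pi$ has no point in
$$\bigl\{(u',\tau'):\tau'\le\tau\,q(u')/q(u)\bigr\}.$$
This set has volume $\tau/q(u)$.

(a) Condition on $F^n$, which fixes the posterior $p$. By the Mecke equation, the probability that some point wins for $p$ and has its codeword in a Borel set $\Gamma$ is
$$\int_\Gamma\int_0^\infty e^{-\tau/p(u)}\,d\tau\,du=\int_\Gamma p(u)\,du.$$
So a winner exists almost surely, and $U^n$ has conditional density $p$.

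(b) Condition on $\zeta$ as well. Let $q_u$ be the posterior that would be formed from $H^n$ if $U^n$ were equal to $u$. It is now a nonrandom function of $u$. Decoding succeeds if some point $(u,\tau)$ wins for both $p$ and $q_u$, and at most one point can do so. The union of the two sets that must be empty has volume at most $\tau/p(u)+\tau/q_u(u)$. By the Mecke equation, the conditional probability of success is at least
$$\int\!\!\int_0^\infty e^{-\tau/p(u)-\tau/q_u(u)}\,d\tau\,du=\int\frac{p(u)}{1+p(u)/q_u(u)}\,du.$$
Averaging over $F^n$ and $\zeta$ gives the lower bound $\mathbb E[1/(1+\Lambda_n)]$, where
$$\Lambda_n=\prod_{i=1}^n\frac{p_{U|F}(U(i)\mid F(i))}{p_{U|H}(U(i)\mid H(i))}.$$
By the law of large numbers,
$$\frac1n\log\Lambda_n\to\frac12\log\frac{\det\operatorname{Cov}(U\mid H)}{\det\operatorname{Cov}(U\mid F)}<0$$
in probability. Hence $\Lambda_n\to0$ in probability, and the lower bound tends to $1$. ∎

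## Appendix B. Proof of Theorem 3

**Strict inequalities.** If $P=0$, the hypotheses force $D_k=D_k'=\sigma_k^2$, and the zero estimate suffices. So let $P>0$.

Regard the powers and the ratios $\sigma_k^2/D_k'\ge1$ and $D_k''/D_k\ge1$ as the free parameters. Raise every ratio to an exponent slightly below $1$. Each of (8) and (9) is then strict or has left side $1$. Next, move the powers slightly so that $\sum_kP_k<MP$ and $0<P_1''\le P_1'<P_1$. Strict inequalities stay strict, and both right sides now exceed $1$. Since (10) is continuous in the parameters, we may assume that (7)–(9) are all strict.

**Encoding.** Take the variables of Proposition 1 independently for $k=1,\dots,d$, and collect them into vectors $S,A,B,X,Y_j$. For $k>K$, the encoder simulates $S_k^n$. For $k>M$, we have $X_k=0$, and user $j$ simulates $Y_{j,k}^n=Z_{j,k}^n$.

Let $\Pi_1,\Pi_2$ be codebooks, independent of each other and of the source and noise. The encoder computes
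$$A^n=\Pi_1[A\mid S^n],\qquad B^n=\Pi_2[B\mid A^n,S^n].$$
It forms $X^n$ sample by sample, as the linear function of $(S^n,A^n,B^n)$ given by (2). By two applications of Proposition 2(a), the block $(S^n,A^n,B^n,X^n,Y_j^n)$ is i.i.d. with the law of $(S,A,B,X,Y_j)$.

**Decoding.** User $j$ computes $\widehat A_j^n=\Pi_1[A\mid Y_j^n]$. The strong user then computes $\widehat B^n=\Pi_2[B\mid\widehat A_s^n,Y_s^n]$.

The conditional covariance matrices are diagonal, with the positive entries (4) and (5). So $N_s<N_w$, (8) and (9) give
$$\det\operatorname{Cov}(A\mid Y_s)\le\det\operatorname{Cov}(A\mid Y_w)<\det\operatorname{Cov}(A\mid S),$$
$$\det\operatorname{Cov}(B\mid A,Y_s)<\det\operatorname{Cov}(B\mid A,S).$$
Apply Proposition 2(b) with the following choices.

| Codebook | $U$ | $F$ | $H$ | $\zeta$ |
|---|---|---|---|---|
| $\Pi_1$ | $A$ | $S$ | $Y_j$ | $(\Pi_2,Z_j^n)$ |
| $\Pi_2$ | $B$ | $(A,S)$ | $(A,Y_s)$ | $Z_s^n$ |

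With probability tending to $1$, we get $\widehat A_w^n=\widehat A_s^n=A^n$ and $\widehat B^n=B^n$.

The users apply the linear estimators $\mathbb E[S\mid A,Y_w]$ and $\mathbb E[S\mid A,B,Y_s]$ sample by sample, using their decoded codewords. From here on, source blocks and their estimates refer to the $K$ true components. By (6) and the law of large numbers, $\|S^n-\widehat S_j^n\|^2/(nK)\to D_j$ in probability.

**A deterministic code.** Put $c=1+\sum_{k=1}^K\sigma_k^2$. Let $G$ be the event that, in the scheme above,
$$\|X^n\|^2\le nMP,\qquad\|S^n\|^2\le nc,\qquad\|S^n-\widehat S_j^n\|^2\le nK(D_j+\epsilon/2)\quad(j=s,w).$$
Since (7) is strict, $\Pr(G)\to1$.

Now let the encoder send $0$ whenever $\|X^n\|^2>nMP$, so that the power constraint always holds. Let each user project its estimate onto the ball of radius $\sqrt{nc}$ about the origin. On $G$, the first change has no effect and the second cannot increase the error.

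Fix a value $\omega$ of the codebooks and simulated variables for which $\Pr(G^c\mid\omega)\le\Pr(G^c)$. The code is now deterministic, and the true source and noise keep their laws. Each user's distortion is always at most $2(\|S^n\|^2/n+c)/K$, whose second moment is bounded uniformly in $n$. By the Cauchy-Schwarz inequality, $G^c$ contributes $o(1)$ to each expected distortion. Both are therefore at most $D_j+\epsilon$ for all large $n$. ∎
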